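\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbf U}
\newcommand{\CC}{\mathbf C}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Safe Averaged-Centers Approach to Variational Inequality Problems with Unknown Conic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study variational inequality (VI) problems whose convex conic constraints can be observed only through noisy values and noisy subgradients. A method is called safe if, with high probability, every point it queries is feasible. Even for smooth convex minimization, the best safe sample bounds known to us are $\tilde O(\eps^{-6})$, and $\tilde O(\eps^{-4})$ for a single constraint. We introduce a safe method, named SACVI, which solves every monotone VI with $\tilde O(\eps^{-2})$ queries. This rate is optimal up to logarithms even among unsafe methods. It needs no smoothness, is free of the dimension, and is polylogarithmic in the number of constraints. The method keeps an averaged proximal center at every dyadic time scale, and the decrease of its Lyapunov function pays for tracking the constraints. Next, we obtain an $\tilde O(\eps^{-4})$ bound for non-monotone Lipschitz problems with a Minty solution. Finally, for online convex optimization we obtain $\tilde O(\sqrt T)$ regret with no violation, using $\tilde O(T)$ feasible side queries, and we prove that without side queries the regret can be $\Omega(T^{7/12})$.
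\end{abstract}

\section{Introduction}\label{intro}

Variational inequalities give a common language to convex programs, saddle point models and games with shared constraints. When such a model describes a physical system, its constraints are often learned by operating the system, and an infeasible experiment may be unacceptable. This paper determines, up to logarithmic factors, how the number of noisy experiments must grow with the accuracy when all of them have to be feasible. Let $\UU\subseteq\RR^n$ be a known compact convex set and let $\CC_1,\dots,\CC_m$ be known pointed closed convex cones. For unknown mappings $G,\Theta_1,\dots,\Theta_m$, the model is
\begin{equation}\label{VIP}
\begin{aligned}
\mbox{(VIP)}\qquad&\mbox{Find $u^*\in\Gamma$ such that }\langle G(u^*),u-u^*\rangle\ge0,\quad\forall u\in\Gamma,\\
&\mbox{where }\Gamma=\{u\in\UU\mid\Theta_i(u)\in-\CC_i,\ i=1,\dots,m\}.
\end{aligned}
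\end{equation}
Convex inequalities correspond to $\CC_i=\RR_+$. One strictly feasible point is given. A query returns unbiased noisy estimates of $G$, of the $\Theta_i$ and of their subgradients. Throughout, $\tilde O$ hides logarithmic factors.

If infeasible queries are allowed, then $O(\eps^{-2})$ samples give accuracy $\eps$; see Lan and Zhou~\cite{LZ20} for convex programs and Boob {\em et al.}~\cite{BDK} for monotone VIs. More recent methods for function-constrained VIs can be found in~\cite{TB26,WLO26}. Lin {\em et al.}~\cite{LNSY20} keep the outer iterates of a level-set method feasible, but not the points where the oracle is called. The bounds for safe methods are much weaker, and concern minimization. Usmanova {\em et al.}~\cite{UKK19} treated unknown linear constraints. For smooth nonlinear constraints, the log-barrier method of Usmanova {\em et al.}~\cite{UAKK24} needs $\tilde O(\eps^{-6})$ samples in the convex case and $\tilde O(\eps^{-4})$ in the strongly convex case. Usmanova and Levy~\cite{UL25} improved these to $\tilde O(\eps^{-4})$ and $\tilde O(\eps^{-2})$ for a single smooth constraint. These works leave open whether safety has a polynomial price in general. For VIs with noisy nonlinear constraints we know of no earlier safe method.

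The same question arises in online convex optimization. For unknown linear constraints, Chaudhary and Kalathil~\cite{CK22} obtained $\tilde O(T^{2/3})$ regret without violation, and Hutchinson {\em et al.}~\cite{HCA25} obtained $\tilde O(\sqrt T)$. For a nonlinear constraint, Hutchinson and Alizadeh~\cite{HA25} obtained $O(\sqrt T)$, with exact values and subgradients.

Our starting point is the method ALAVI of Zhao, Zhu and Zhang~\cite{ZZZ23}, which solves conically constrained VIs from exact data and allows infeasible iterates. ALAVI centers its proximal step at a running average $v^k=(1-\eta)u^k+\eta v^{k-1}$, a device due to Malitsky~\cite{M20}. Its Lyapunov function is built on $v^k$. A Minty-type inequality for the Lagrangian field at one point then bounds $\sum_k\|u^k-v^k\|^2$, without monotonicity. We use such a center at every dyadic time scale, and put the resulting bound to a different use. The change of $\Theta$ along a feasible chord of length $d$ can be measured to accuracy $\eps$ with $\tilde O(1+d^2/\eps^2)$ queries. Our centers link each iterate to the initial point through a tree of logarithmic depth, and the Lyapunov inequality shows that the squared edge lengths of the whole tree have a logarithmic sum. Hence the constraints can be tracked along all $\tilde O(\eps^{-2})$ iterates for about the cost of measuring them at one point.

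Several other ingredients are borrowed. Switching between objective and constraint steps goes back to Polyak~\cite{P67}, radial retraction is used in~\cite{R16,Mh22}, and accuracy certificates in~\cite{NOR10}. Noisy derivatives are integrated along segments in~\cite{A20,CMO23}. Limiting the accumulation of errors by a binary tree is familiar from~\cite{DNPR10}, and proximal terms with geometric weights appear in~\cite{AZ18}. The contributions of this paper are the following:
\begin{description}
\item[(i)] We design a safe method, SACVI, and bound its number of queries with no monotonicity or smoothness assumption (Theorem~\ref{thm:safe}).
\item[(ii)] We prove that it solves monotone VIs, and in particular convex programs, with $\tilde O(\eps^{-2})$ queries (Theorem~\ref{thm:main}). Since $\Omega(\eps^{-2})$ queries are necessary, safety has no polynomial price in $\eps$.
\item[(iii)] If $G$ is Lipschitz and has a Minty solution on $\Gamma$, we obtain an $\eps$-strong solution with $\tilde O(\eps^{-4})$ safe queries (Theorem~\ref{thm:minty}).
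\item[(iv)] For adversarial convex losses, we show that dimension-free $\tilde O(\sqrt T)$ regret with no violation is attainable with feasible side queries (Theorem~\ref{thm:online}), and is unattainable without them (Theorem~\ref{thm:lower}).
\end{description}

Section~\ref{sec:pre} contains the assumptions and three basic lemmas. Section~\ref{sec:method} presents SACVI and proves that it is safe. Section~\ref{sec:rate} derives the sample complexity bounds, and Section~\ref{sec:online} treats the online problem.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for Euclidean and spectral norms, $\Theta=(\Theta_1,\dots,\Theta_m)$, and $|a|=\max_i\|a_i\|$ for $a=(a_1,\dots,a_m)$. With $\CC_i^*$ the dual cone, let
\[
h(a):=\max_i\ \max\{\langle p,a_i\rangle\mid p\in\CC_i^*,\ \|p\|=1\},\qquad H(u):=h(\Theta(u)).
\]
Then $|h(a)-h(a')|\le|a-a'|$ and $\Gamma=\{u\in\UU\mid H(u)\le0\}$. For scalar inequalities, $H=\max_i\Theta_i$.

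\begin{assumption}\label{ass} The following hold with known constants $D,M,\tau,\sigma,s$.

\noindent{\rm(H$_1$)} $\UU$ has diameter at most $D$.

\noindent{\rm(H$_2$)} Each $\Theta_i$ is $\CC_i$-convex with a measurable subgradient $A_i(\cdot)$, that is,
\[
\Theta_i(u')-\Theta_i(u)-A_i(u)(u'-u)\in\CC_i,\quad\forall u,u'\in\UU.
\]
{\rm(H$_3$)} A query at $u\in\UU$ returns $\hat G$ and $(\hat\Theta_i,\hat A_i)_{i\le m}$. Conditionally on the past, their means are $G(u)$ and $(\Theta_i(u),A_i(u))_{i\le m}$, and
\[
\EE\exp(\|\hat G\|^2/M^2)\le e,\quad\EE\exp(\|\hat A_i\|^2/\tau^2)\le e,\quad\EE\exp(\|\hat\Theta_i-\Theta_i(u)\|^2/\sigma^2)\le e.
\]
{\rm(H$_4$)} A point $u^0\in\UU$ with $H(u^0)\le-s$ is known, where $0<s\le\tau D$.
\end{assumption}

\begin{definition}[Safety]
A method is $\delta$-safe if, on every instance satisfying Assumption~\ref{ass}, all its query points lie in $\Gamma$ with probability at least $1-\delta$.
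\end{definition}

Replacing $u$ by $(u-u^0)/D$, $G$ by $G/M$ and $\Theta$ by $\Theta/(\tau D)$, we assume in all upper bounds that
\[
u^0=0,\qquad D=M=\tau=1.
\]
To recover the original units, read $s/(\tau D)$, $\sigma/(\tau D)$ and $\eps/(MD)$ for $s$, $\sigma$ and $\eps$. Jensen's inequality gives $\|G(u)\|\le1$ and $\|A_i(u)\|\le1$. Thus $H$ is convex and $1$-Lipschitz on $\UU$, and $\|u\|\le1$ on $\UU$. In the explicit bounds below, the constants in $O(\cdot)$ are absolute.

\subsection{Measuring the constraints along a chord}

\begin{lemma}[Concentration]\label{lem:conc}
There is an absolute constant $c\ge1$ with the following property. Let $X_1,\dots,X_N$ be adapted random vectors in a Euclidean space with $\EE[\exp(\|X_l\|^2/\nu^2)\mid\mathcal F_{l-1}]\le e$, and let $\omega\ge1$. Then each of the inequalities
\[
\Big\|\sum_l\big(X_l-\EE[X_l\mid\mathcal F_{l-1}]\big)\Big\|\le c\nu\sqrt{N\omega},\qquad\sum_l\|X_l\|^2\le\nu^2(N+\omega)
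\]
fails with probability at most $e^{-\omega}$.
\end{lemma}
\begin{proof}
For martingale differences, the first bound is the Euclidean case of Theorem 2.1 in~\cite{JN08}. In general the centered vectors have squared norm at most $2\|X_l\|^2+2\nu^2$, so they satisfy the hypothesis with $2\nu$. The second bound is Markov's inequality for $\exp(\sum_l\|X_l\|^2/\nu^2)$.
\end{proof}

\begin{lemma}[Chord estimator]\label{lem:chord}
Let $\bar x\ne x$ be in $\UU$. Query at a uniformly random point of $[\bar x,x]$ and set $X_i:=\hat A_i(x-\bar x)$. Then $\EE X_i=\Theta_i(x)-\Theta_i(\bar x)$ and $\EE\exp(\|X_i\|^2/\|x-\bar x\|^2)\le e$.
\end{lemma}
\begin{proof}
Let $x_t=\bar x+t(x-\bar x)$ and $p\in\CC_i^*$. The function $t\mapsto\langle p,\Theta_i(x_t)\rangle$ is convex and Lipschitz on $[0,1]$, with subgradient $\langle p,A_i(x_t)(x-\bar x)\rangle$. Integration gives $\langle p,\EE X_i\rangle=\langle p,\Theta_i(x)-\Theta_i(\bar x)\rangle$. Since $\CC_i$ is pointed, $\CC_i^*$ spans the whole space, which proves the first claim. The second follows from (H$_3$).
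\end{proof}

\subsection{Radial geometry of the feasible set}

For $y\in\UU$ let $\rho^*(y):=\max\{\rho\in[0,1]\mid\rho y\in\Gamma\}$. By (H$_4$), $\rho^*(y)\ge s$.

\begin{lemma}[Properties of $\rho^*$]\label{lem:radial}
Let $y,\bar y\in\UU$ and $d=\|y-\bar y\|$. Then,
\begin{itemize}
\item[{\rm(i)}] if $0\le\bar\rho\le\rho^*(\bar y)$, then $\frac{s}{s+d}\bar\rho y\in\Gamma$;
\item[{\rm(ii)}] $|\rho^*(y)-\rho^*(\bar y)|\le d/s$;
\item[{\rm(iii)}] $H(\rho y)\le-s(\rho^*(y)-\rho)$ for $0\le\rho\le\rho^*(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $H(\bar\rho y)\le d$ and $H(0)\le-s$, so (i) follows from convexity. It gives $\rho^*(y)\ge\frac s{s+d}\rho^*(\bar y)\ge\rho^*(\bar y)-d/s$, and (ii) follows by symmetry. Convexity also gives $H(\rho y)\le-s(1-\rho/\rho^*(y))$, which implies (iii) because $\rho^*(y)\le1$.
\end{proof}

\section{Safe Averaged-Centers Approach to Variational Inequalities (SACVI)}\label{sec:method}

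\subsection{Scheme SACVI}

The scheme has two inputs, a horizon $K=2^J$ and a confidence parameter $\omega$. Set
\begin{equation}\label{eq:par}
\theta_j:=2^{-j},\qquad\alpha:=\sqrt{\omega/K},\qquad\kappa:=5c\alpha,\qquad\bar E:=\frac{32\alpha\kappa K}{s}=\frac{160c\omega}{s}.
\end{equation}
We always require
\begin{equation}\label{eq:req}
\omega\ge J+1,\qquad\kappa\le s/5.
\end{equation}
In particular $\omega\le K$.

The iterates $u^k$ and the centers $v_j^k$ may be infeasible, but the oracle is called only at their retractions toward $0$ and on chords between such retractions. A {\em record} is a triple $(y,\rho,a)$, in which $y\in\UU$, the point $\rho y$ is its retraction, and $a$ is an estimate of $\Theta(\rho y)$. The subroutine Probe builds a record for $y$ from the record of a nearby point.

\medskip
\noindent\rule{\textwidth}{1.5pt}\\
{\bf Probe$(y;\ (\bar y,\bar\rho,\bar a))$}\\[-1.5ex]
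\rule{\textwidth}{0.5pt}

{\bf Initialize:} $\bar x:=\bar\rho\bar y$ and $\rho:=\bar\rho\,s/(s+\|y-\bar y\|)$.

{\bf Pass:}
\begin{enumerate}
\item Set $x:=\rho y$. Let $a$ be $\bar a$ plus the average of $1+\lfloor\omega^2K\|x-\bar x\|^2\rfloor$ fresh chord estimators $(X_1,\dots,X_m)$ on $[\bar x,x]$.
\item If $\rho=1$ or $h(a)\ge-2\kappa$, return $(y,\rho,a)$.
\item Otherwise set $\rho:=\min\{1,\ \rho-h(a)-\kappa\}$ and start a new pass.
\end{enumerate}
\noindent\rule{\textwidth}{1.5pt}\\
{\bf SACVI$(K,\omega)$}\\[-1.5ex]
\rule{\textwidth}{0.5pt}

{\bf Initialize:} $k:=0$, $E^0:=0$ and $u^0=v_0^0=\dots=v_J^0:=0$. Set $R_J:=(0,1,a)$, where $a$ is the average of $1+\lfloor\omega^2K\sigma^2\rfloor$ samples $\hat\Theta$ at $0$.

{\bf Iterate $k$:}
\begin{enumerate}
\item For $j=J-1,\dots,0$: if $2^j$ divides $k$, set $R_j:=\mbox{Probe}(v_j^k;R_{j+1})$.
\item Write $R_0=(u^k,\rho_k,a^k)$ and query once at $x^k:=\rho_ku^k$. If $\rho_k=1$, set $\hat g^k:=\hat G$ ({\em operator step}). Otherwise take $(i,p)$ attaining the maximum in $h(a^k)$ and set $\hat g^k:=\hat A_i^\top p$ ({\em constraint step}).
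\item Update
\begin{eqnarray}
u^{k+1}&:=&\arg\min_{u\in\UU}\ \langle\hat g^k,u\rangle+\frac1{2\alpha}\sum_{j=0}^J\theta_j\|u-v_j^k\|^2;\label{eq:primal}\\
v_j^{k+1}&:=&\theta_ju^{k+1}+(1-\theta_j)v_j^k,\qquad j=0,\dots,J;\label{eq:center}\\
E^{k+1}&:=&E^k+\sum_{j=0}^J\theta_j\|u^{k+1}-v_j^k\|^2.\nonumber
\end{eqnarray}
\item Set $k:=k+1$. Stop if $k=K$ or $E^k>\bar E$; otherwise iterate.
\end{enumerate}
\noindent\rule{\textwidth}{0.5pt}
\medskip

Note that $v_0^k=u^k$ and that \eqref{eq:primal} is a single projection onto $\UU$. Every query lies in $\UU$, and Probe always ends because $\rho$ grows by more than $\kappa$ per pass until it reaches $1$. Let $\bar k$ be the number of iterations executed, and let $g^k$ be the conditional mean of $\hat g^k$ given everything before the query in item 2. At an operator step, $g^k=G(u^k)$.

\subsection{A Lyapunov function and the motion of the centers}

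Define
\[
\Lambda^k(u):=\frac12\sum_{j=0}^J\|v_j^k-u\|^2,\qquad b_j^k:=u^{k+1}-v_j^k,
\]
so that $v_j^{k+1}=v_j^k+\theta_jb_j^k$. For $k<0$ we set $v_j^k$, $b_j^k$ and $E^k$ to zero.

\begin{lemma}[One-step change of $\Lambda^k$]\label{lem:lyap}
For all $u\in\UU$ and $0\le k<\bar k$,
\[
\alpha\langle\hat g^k,u^k-u\rangle+\tfrac14(E^{k+1}-E^k)\le\Lambda^k(u)-\Lambda^{k+1}(u)+\alpha^2\|\hat g^k\|^2.
\]
\end{lemma}
\begin{proof}
The optimality condition of \eqref{eq:primal} reads $\alpha\langle\hat g^k,u^{k+1}-u\rangle\le-\sum_j\theta_j\langle b_j^k,u^{k+1}-u\rangle$. Expanding $\|v_j^{k+1}-u\|^2$ by \eqref{eq:center} gives
\[
\theta_j\langle b_j^k,u^{k+1}-u\rangle=\tfrac12\|v_j^{k+1}-u\|^2-\tfrac12\|v_j^k-u\|^2+\big(\theta_j-\tfrac12\theta_j^2\big)\|b_j^k\|^2.
\]
Since $\theta_j\le1$, we obtain
\[
\alpha\langle\hat g^k,u^{k+1}-u\rangle\le\Lambda^k(u)-\Lambda^{k+1}(u)-\tfrac12(E^{k+1}-E^k).
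\]
Add $\alpha\langle\hat g^k,u^k-u^{k+1}\rangle\le\alpha^2\|\hat g^k\|^2+\frac14\|b_0^k\|^2$ and use $\|b_0^k\|^2\le E^{k+1}-E^k$.
\end{proof}

The next lemma shows that $E^k$ controls the edges along which the constraints are measured.

\begin{lemma}[Distance between neighboring centers]\label{lem:edges}\
\begin{itemize}
\item[{\rm(i)}] For $0\le j<J$, $k\le\bar k$ and $k-2^j\le k'\le k$,
\[
\|v_j^k-v_{j+1}^{k'}\|^2\le\sum_{l=k-2^j}^{k-1}\big(8\theta_j\|b_j^l\|^2+16\theta_{j+1}\|b_{j+1}^l\|^2\big).
\]
\item[{\rm(ii)}] SACVI calls Probe fewer than $2K$ times, and the distances $d=\|y-\bar y\|$ of these calls satisfy $\sum d^2\le24\bar E$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $W=\{k-2^j,\dots,k-1\}$. For $l\in W$,
\[
v_j^k-v_{j+1}^{k'}=(v_j^k-v_j^l)+(b_{j+1}^l-b_j^l)+(v_{j+1}^l-v_{j+1}^{k'}).
\]
The first and last terms have norms at most $\theta_j\sum_{l'\in W}\|b_j^{l'}\|$ and $\theta_{j+1}\sum_{l'\in W}\|b_{j+1}^{l'}\|$. Averaging over the $1/\theta_j$ indices $l\in W$ yields
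\[
\|v_j^k-v_{j+1}^{k'}\|\le2\theta_j\sum_{l\in W}\big(\|b_j^l\|+\|b_{j+1}^l\|\big).
\]
The Cauchy--Schwarz inequality and $\theta_j=2\theta_{j+1}$ give the claim.

(ii) Level $j$ makes at most $K/2^j$ calls. Its call at iteration $k$ has $y=v_j^k$ and $\bar y=v_{j+1}^{k'}$ with $k'\in\{k,k-2^j\}$. For fixed $j$, the windows $W$ of different calls are disjoint. Summing (i) over all calls gives $\sum d^2\le24E^{\bar k-1}$, and $E^{\bar k-1}\le\bar E$ by the stopping rule.
\end{proof}

\subsection{Safety and the number of queries}

Call a record $(y,\rho,a)$ {\em valid} if $0\le\rho^*(y)-\rho\le3\kappa/s$. Let $Q:=\lfloor3\omega/s\rfloor$.

\begin{lemma}[Analysis of Probe]\label{lem:probe}
Consider a call of Probe with a valid input record, and let $d=\|y-\bar y\|$. Suppose that $|a-\Theta(x)|\le\kappa$ in each of its first $Q$ passes. Then it returns a valid record within $Q$ passes, all its queries lie in $\Gamma$, and $\|x-\bar x\|\le(2d+3\kappa)/s$ in every pass.
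\end{lemma}
\begin{proof}
The point $\bar x$ is feasible by validity, and the first $x$ is feasible by Lemma~\ref{lem:radial}(i). Suppose a pass at a feasible $x=\rho y$ does not return, and let $\Delta:=-h(a)-\kappa>\kappa$. Then $H(x)\le-\Delta$. The next point is within distance $\Delta$ of $x$, so it is feasible as well. By convexity, all the chords lie in $\Gamma$.

Moreover $-H(x)\le\Delta+2\kappa\le3\Delta$, so Lemma~\ref{lem:radial}(iii) gives $\Delta\ge\frac s3(\rho^*(y)-\rho)$. If the updated $\rho$ is less than $1$, then $\rho^*(y)-\rho\ge\Delta>\kappa$ before the update, and the update multiplies this gap by at most $1-s/3$. There are thus at most $1+\frac3s\ln\frac1\kappa$ such updates. An update to $\rho=1$ is followed by the final pass. Since $1/\kappa\le\sqrt K$, the number of passes is at most $3+\frac3s\ln\frac1\kappa\le\frac3s(1+J)$, and hence at most $Q$.

On return, either $\rho=1$ or $H(\rho y)\ge-3\kappa$, so the record is valid by Lemma~\ref{lem:radial}(iii). Finally, Lemma~\ref{lem:radial}(ii) shows that in every pass
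\[
\bar\rho-d/s\le\rho\le\rho^*(y)\le\bar\rho+(d+3\kappa)/s.
\]
Therefore $\|x-\bar x\|\le|\rho-\bar\rho|+d\le(2d+3\kappa)/s$.
\end{proof}

A {\em dyadic block} is a set $\{k_1,\dots,k_1+\ell-1\}\subseteq\{0,\dots,K-1\}$, where $\ell$ is a power of two dividing $k_1$.

\begin{theorem}[Safety of SACVI]\label{thm:safe}
Suppose that Assumption~\ref{ass} and \eqref{eq:req} hold. There is an event $\mathcal G$ of probability at least $1-13mKe^{-\omega/2}/s$ on which the following statements are true.
\begin{itemize}
\item[{\rm(i)}] Every query lies in $\Gamma$, and every record $(y,\rho,a)$ satisfies $|a-\Theta(\rho y)|\le\kappa$.
\item[{\rm(ii)}] The number of queries is $O\big((\omega^4s^{-4}+\sigma^2\omega^2)K\big)$.
\item[{\rm(iii)}] For every dyadic block with $k_1<\bar k$, with $k_2:=\min\{k_1+\ell,\bar k\}$, and all $u\in\UU$,
\begin{equation}\label{eq:block}
\sum_{k=k_1}^{k_2-1}\langle g^k,u^k-u\rangle\le\frac{\Lambda^{k_1}(u)-\Lambda^{k_2}(u)}\alpha-\frac{E^{k_2}-E^{k_1}}{4\alpha}+\alpha(\ell+\omega)+2c\sqrt{\ell\omega}.
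\end{equation}
In particular,
\begin{equation}\label{eq:total}
\sum_{k<\bar k}\langle g^k,u^k-u\rangle<\kappa K-\frac{E^{\bar k}}{4\alpha},\qquad\forall u\in\UU.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: Define $\mathcal G$.} Put $\hat g^k=g^k=0$ for $k\ge\bar k$. The event $\mathcal G$ has two parts.
\begin{itemize}
\item[(a)] The average in $R_J$, and each of the first $2KQ$ chord averages of the run, is within $\kappa/\omega$ of its conditional mean in the norm $|\cdot|$.
\item[(b)] For each dyadic block $B$ of length $\ell$,
\[
\Big\|\sum_{k\in B}(\hat g^k-g^k)\Big\|\le c\sqrt{\ell\omega},\quad\Big|\sum_{k\in B}\langle\hat g^k-g^k,u^k\rangle\Big|\le c\sqrt{\ell\omega},\quad\sum_{k\in B}\|\hat g^k\|^2\le\ell+\omega.
\]
\end{itemize}
Each average in (a) uses $N\ge\omega^2K\nu^2$ samples, where $\nu$ is $\sigma$ or $\|x-\bar x\|$; if $\nu=0$ it is exact. Thus $c\nu\sqrt{\omega/N}\le c\alpha/\omega\le\kappa/\omega$. By Lemmas~\ref{lem:conc} and~\ref{lem:chord}, applied conditionally on the past, each average fails with probability at most $me^{-\omega}$. There are fewer than $2K$ dyadic blocks. Hence $\mathcal G$ fails with probability at most
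\[
(m+2KQm+6K)e^{-\omega}\le13mK\omega e^{-\omega}/s\le13mKe^{-\omega/2}/s.
\]

\emph{Step 2: Prove {\rm(i)} and {\rm(ii)}.} The record $R_J$ is valid and has error at most $\kappa/\omega$. We use induction over the calls of Probe. If all earlier calls used at most $Q$ passes, then (a) covers the first $Q$ passes of the current call. Each estimate at level $j$ is an estimate of level $j+1$ plus one chord average, so its error is at most $(J+1-j)\kappa/\omega\le\kappa$. Lemma~\ref{lem:probe} therefore applies to the current call. This completes the induction and proves (i).

By Lemmas~\ref{lem:probe} and~\ref{lem:edges}(ii), the number of queries made by Probe is at most
\[
Q\sum_{\rm calls}\Big(1+\frac{\omega^2K}{s^2}(8d^2+18\kappa^2)\Big)\le Q\Big(2K+\frac{\omega^2K}{s^2}\big(192\bar E+36K\kappa^2\big)\Big).
\]
Here $Q$, $\bar E$ and $K\kappa^2$ are all $O(\omega/s)$. The remaining queries number at most $K+1+\omega^2K\sigma^2$, which proves (ii).

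\emph{Step 3: Prove {\rm(iii)}.} Sum Lemma~\ref{lem:lyap} over the block, and replace $\hat g^k$ by $g^k$ using (b) and $\|u\|\le1$. This gives \eqref{eq:block}. For $\ell=K$, use $\Lambda^0(u)\le\omega/2$, $\omega\le K$ and $\omega/\alpha=\sqrt{K\omega}=\alpha K$. The right side is then at most $(\frac52+2c)\alpha K-E^{\bar k}/(4\alpha)$, and $\frac52+2c<5c$.
\end{proof}

\section{Sample Complexity Analysis for SACVI}\label{sec:rate}

\subsection{An accuracy measure for (VIP)}

For a set $I$ of operator steps, define
\[
\Reg(I):=\max_{u\in\Gamma}\sum_{k\in I}\langle g^k,u^k-u\rangle.
\]
On $\mathcal G$, the points $u^k$ with $k\in I$ are feasible. The following lemma removes the constraint steps from the bounds of Theorem~\ref{thm:safe}(iii).

\begin{lemma}\label{lem:reg}
Assume that $\mathcal G$ occurs. Let $B$ be a set of executed iterations, let $I$ be its operator steps, and let $S(B):=\max_{w\in\UU}\sum_{k\in B}\langle g^k,u^k-w\rangle$. Then,
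\begin{itemize}
\item[{\rm(i)}] $\Reg(I)\le S(B)+\beta|I|-(\beta s-3\kappa)(|B|-|I|)$ for every $\beta\in[0,1]$;
\item[{\rm(ii)}] if $\kappa\le\zeta\le s/4$ and $S(B)<\zeta|B|$, then $I\ne\emptyset$ and $\Reg(I)\le5\zeta|I|/s$;
\item[{\rm(iii)}] if $B=\{0,\dots,\bar k-1\}$, then $\Reg(I)\le4\kappa K/s-E^{\bar k}/(4\alpha)$;
\item[{\rm(iv)}] if $B=\{0,\dots,\bar k-1\}$ and the run ended by its stopping rule, then $I\ne\emptyset$ and $\Reg(I)\le5\kappa|I|/s$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) At a constraint step, $g^k=A_i(x^k)^\top p$ and $\langle p,\Theta_i(x^k)\rangle\ge h(a^k)-\kappa\ge-3\kappa$. By (H$_2$),
\[
\langle g^k,x^k-w\rangle\ge\langle p,\Theta_i(x^k)-\Theta_i(w)\rangle\ge-3\kappa-H(w),\qquad\forall w\in\UU.
\]
Taking $w=0$ shows $\langle g^k,x^k\rangle\ge0$. As $x^k=\rho_ku^k$ with $0<\rho_k<1$, it follows that $\langle g^k,u^k\rangle\ge\langle g^k,x^k\rangle$. Now fix $u\in\Gamma$ and take $w=(1-\beta)u$, for which $H(w)\le-\beta s$. Then $\langle g^k,u^k-w\rangle\ge\beta s-3\kappa$ at every constraint step. At every operator step, $\langle g^k,u^k-w\rangle\ge\langle g^k,u^k-u\rangle-\beta$. Summing over $B$ proves (i).

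(ii) With $\beta=4\zeta/s$, part (i) gives the strict inequality $\Reg(I)<(\zeta+\beta)|I|$. This excludes $I=\emptyset$, and $\zeta+\beta\le5\zeta/s$.

(iii) Take $\beta=3\kappa/s$ in (i) and use \eqref{eq:total}.

(iv) If $\bar k=K$, then \eqref{eq:total} gives $S(B)<\kappa|B|$. Otherwise $E^{\bar k}/(4\alpha)>8\kappa K/s$, and \eqref{eq:total} gives $S(B)<0$. In both cases (ii) applies with $\zeta=\kappa$.
\end{proof}

\subsection{Optimal ergodic rate when $G$ is monotone}

\begin{theorem}[$\tilde O(\eps^{-2})$ safe sample complexity]\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and let $\eps,\delta\in(0,1)$. Set $\omega=2\ln\frac{13mK}{s\delta}$, where $K$ is the least power of two for which $\kappa\le s\eps/5$. Let $I$ be the set of operator steps of SACVI. With probability at least $1-\delta$, all queries lie in $\Gamma$, their number is
\[
O\left(\Big(\frac{\omega^2}{s^4}+\sigma^2\Big)\frac{\omega^3}{s^2\eps^2}\right),\qquad\mbox{where }\omega=O\Big(\ln\frac{2m}{s\eps\delta}\Big),
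\]
the set $I$ is nonempty, the point $\bar u:=|I|^{-1}\sum_{k\in I}u^k$ lies in $\Gamma$, and
\begin{equation}\label{eq:cert}
\frac1{|I|}\sum_{k\in I}\langle G(u^k),u^k-u\rangle\le\eps,\qquad\forall u\in\Gamma.
\end{equation}
On this event,
\begin{itemize}
\item[{\rm(i)}] if $G$ is monotone on $\Gamma$, then $\langle G(u),\bar u-u\rangle\le\eps$ for all $u\in\Gamma$;
\item[{\rm(ii)}] if $G(u)\in\partial f(u)$ for a convex function $f$, then $f(\bar u)-\min_\Gamma f\le\eps$.
\end{itemize}
\end{theorem}
\begin{proof}
These parameters satisfy \eqref{eq:req} and give $\PP(\mathcal G)\ge1-\delta$. By the minimality of $K$, we have $K=O(\omega/(s\eps)^2)$, which also yields the bound on $\omega$. Safety and the query count follow from Theorem~\ref{thm:safe}, and \eqref{eq:cert} is Lemma~\ref{lem:reg}(iv). The point $\bar u$ is an average of feasible points. For (i), use $\langle G(u),u^k-u\rangle\le\langle G(u^k),u^k-u\rangle$. For (ii), use $f(u^k)-f(u)\le\langle G(u^k),u^k-u\rangle$ and Jensen's inequality.
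\end{proof}

A standard two-point argument shows that the exponent cannot be lowered, even for a smooth and strongly convex problem with exact gradients.

\begin{proposition}[Optimality in $\eps$]
Let $\eps\le1/6$ and $\delta<1/4$. Suppose that a method, safe or not, makes at most $N$ queries and returns, with probability at least $1-\delta$, a feasible point satisfying {\rm(i)} or {\rm(ii)} of Theorem~\ref{thm:main} on every convex program with $D=M=\tau=1$, $\sigma=2$ and $s=1/2$. Then $N\ge\frac2{9\eps^2}\ln\frac1{4\delta}$.
\end{proposition}
\begin{proof}
Take $\UU=[0,1]$, $f(u)=(u-2)^2/4$ and $\Theta(u)=u-b$ with $b\in\{\frac12,\frac12+3\eps\}$. Add standard normal noise to the values of $\Theta$ only. Since $f'\le-\frac12$, an acceptable output lies in $[b-2\eps,b]$, and so it identifies $b$. The two transcripts have Kullback--Leibler divergence at most $9N\eps^2/2$. The Bretagnolle--Huber inequality gives $2\delta\ge\frac12\exp(-9N\eps^2/2)$.
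\end{proof}

\subsection{Non-ergodic rate under the Minty condition}

We now drop monotonicity. The next condition involves neither multipliers nor infeasible points, in contrast with the primal-dual coherence condition of~\cite{ZZZ23}.

\begin{assumption}\label{ass:minty}
$G$ is $L$-Lipschitz on $\Gamma$, and some $u^\natural\in\Gamma$ satisfies $\langle G(u),u-u^\natural\rangle\ge0$ for all $u\in\Gamma$.
\end{assumption}

Only the output rule changes. Let $j_0=\lfloor J/2\rfloor$ and $\ell=2^{j_0}$. Among the dyadic blocks of length $\ell$, choose one that minimizes $\mathcal E:=E^{k_1+\ell}-E^{k_1-\ell}$. Output $\hat u:=u^k$ for any operator step $k$ in that block. If the run stopped before $K$ iterations, or the block has no operator step, output $\hat u:=0$.

\begin{theorem}[$\tilde O(\eps^{-4})$ safe sample complexity]\label{thm:minty}
Suppose that Assumptions~\ref{ass} and~\ref{ass:minty} and \eqref{eq:req} hold. On $\mathcal G$, we have $\hat u\in\Gamma$ and
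\[
\max_{u\in\Gamma}\langle G(\hat u),\hat u-u\rangle=O\big((1+L)(\omega/s)^{3/2}K^{-1/4}\big).
\]
Thus, with $\omega=2\ln\frac{13mK}{s\delta}$, SACVI is $\delta$-safe and makes this gap at most $\eps$ with $\tilde O(\eps^{-4})$ queries, with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
\emph{Step 1: The run is complete.} Let $I$ be the set of all operator steps. Testing with $u^\natural$ gives $\Reg(I)\ge0$, so $E^{\bar k}\le\bar E/2$ by Lemma~\ref{lem:reg}(iii). Hence $\bar k=K$. The values $\mathcal E$ of the $K/\ell$ blocks sum to at most $2E^K$, so the chosen block $B$ has $\mathcal E\le\bar E\ell/K$.

\emph{Step 2: No center moves far during $B$.} Let $k_1\le k\le k_1+\ell$. For $j\ge j_0$,
\[
\|v_j^k-v_j^{k_1}\|\le\theta_j\sum_{l\in B}\|b_j^l\|\le\sqrt{\theta_j\ell\mathcal E}\le\sqrt{\mathcal E}.
\]
Lemma~\ref{lem:edges}(i) gives $\sum_{j<j_0}\|v_j^k-v_{j+1}^k\|^2\le24\mathcal E$. Thus $\|v_j^k-v_{j_0}^k\|\le\sqrt{24\omega\mathcal E}$ for $j<j_0$. By the triangle inequality, for every $j$,
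\[
\|v_j^k-v_j^{k_1}\|\le r:=11\sqrt{\omega\mathcal E}=O(\omega s^{-1/2}K^{-1/4}).
\]

\emph{Step 3: Bound the gap.} Since $\UU$ has diameter at most $1$, Step 2 gives $\Lambda^{k_1}(u)-\Lambda^{k_1+\ell}(u)\le\omega r$ on $\UU$. Insert this in \eqref{eq:block} and use $\sqrt{K/2}\le\ell\le\sqrt K$. For a large enough absolute constant $c'$, the number $\zeta:=c'\omega^{3/2}s^{-1/2}K^{-1/4}$ satisfies $S(B)<\zeta\ell$ and $\zeta\ge\max\{\kappa,r\}$.

If $\zeta>s/4$ the claim is trivial, because the gap never exceeds $1$. Otherwise Lemma~\ref{lem:reg}(ii) shows that the set $I_B$ of operator steps in $B$ is nonempty and that $\Reg(I_B)\le5\zeta|I_B|/s$. For $k\in I_B$ we have $\|u^k-\hat u\|\le2r$, and so
\[
\langle G(\hat u),\hat u-u\rangle\le\langle G(u^k),u^k-u\rangle+2(1+L)r,\qquad\forall u\in\Gamma.
\]
Averaging over $I_B$ bounds the gap by $7(1+L)\zeta/s$. The query count follows from Theorem~\ref{thm:safe}(ii).
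\end{proof}

The exponent $4$ is the same as that obtained for stochastic Minty problems when $\Gamma$ is known and exact projections onto it are available; see~\cite{AK26}.

\section{Safe Online Convex Optimization}\label{sec:online}

In round $t=1,\dots,T$, a learner plays $w^t\in\UU$. An adversary then reveals a convex loss $f_t$ whose subgradients have norm at most $M$. The regret is
\[
\max_{u\in\Gamma}\sum_{t=1}^T\big(f_t(w^t)-f_t(u)\big).
\]
The constraints satisfy Assumption~\ref{ass}, and every play is a query. A {\em side query} is an additional query made between rounds. It incurs no loss, but it must also be feasible.

\subsection{$\tilde O(\sqrt T)$ regret with side queries}

We use each operator step of SACVI as a round: the learner plays $u^k$ and sets $\hat g^k=g^k\in\partial f_t(u^k)$. The proofs of Theorem~\ref{thm:safe} and Lemma~\ref{lem:reg} never use that these vectors come from a fixed mapping. They also remain valid for a run that is interrupted after round $T$.

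Let $\omega=C\ln\frac{2mT}{s\delta}$ for a large absolute constant $C$, and let $K_0=O(\omega/s^4)$ be the least power of two with $\kappa\le s^2/16$. The learner makes successive runs of SACVI$(K,\omega)$, starting with $K=K_0$. A completed run is {\em long} if it contains more than $sK/4$ rounds, and {\em short} otherwise. After a long run, $K$ is multiplied by $4$. After a short run, it is reset to $K_0$.

\begin{theorem}[Safe regret bound]\label{thm:online}
With probability at least $1-\delta$, all plays and side queries lie in $\Gamma$, the regret is $O(\sqrt{\omega T/s^3})$, and the number of side queries is $O\big((\omega^4s^{-4}+\sigma^2\omega^2)\,\omega s^{-4}T\big)$.
\end{theorem}
\begin{proof}
A run with $K>K_0$ follows a run with more than $sK/16$ rounds. Hence $K\le\max\{K_0,16T/s\}$ always. For large $C$, condition \eqref{eq:req} therefore holds in every run, and the events $\mathcal G$ of the first $T$ runs all occur with probability at least $1-\delta$. We work on this event. Every run contains a round by Lemma~\ref{lem:reg}(iv), so there are at most $T$ runs, and their horizons sum to at most $TK_0+16T/s$. Safety and the query count follow from Theorem~\ref{thm:safe}.

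By convexity, the regret is at most the sum of $\Reg(I)$ over the runs. Let
\[
Z_K:=4\kappa K/s=20c\sqrt{\omega K}/s.
\]
Lemma~\ref{lem:reg}(iii) gives $\Reg(I)\le Z_K$ for every run. We claim that $\Reg(I)\le-Z_K$ for a short run. If $E^{\bar k}>\bar E$, this follows from the same lemma, since $\bar E/(4\alpha)=2Z_K$. Otherwise $\bar k=K$ and $|I|\le sK/4$. Then \eqref{eq:total} and Lemma~\ref{lem:reg}(i) with $\beta=16\kappa/s^2\le1$ give
\[
\Reg(I)\le\kappa K+\tfrac14\beta sK-\tfrac34(\beta s-3\kappa)K=\tfrac{13}4\kappa K-8\kappa K/s\le-Z_K.
\]
Since $Z_{K/4}=Z_K/2$, each short run cancels the regret of all the long runs since the previous reset. The runs after the last reset contribute at most $2Z_K$, where $K$ is the final horizon. The regret is thus $O(\sqrt{\omega T/s^3}+\omega/s^3)$. It is also at most $T$, and $\min\{T,\omega/s^3\}\le\sqrt{\omega T/s^3}$.
\end{proof}

\subsection{A lower bound without side queries}

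If every measurement must be played, then inspecting a chord incurs loss. The next theorem shows that this cost cannot be avoided.

\begin{theorem}[Side queries are necessary]\label{thm:lower}
Let $q\ge2$ be an integer, $T=q^6$ and $n=40q^2T$. Consider a learner in $\RR^{n+1}$ that makes no side queries and is $\frac1{10}$-safe for $m=1$, $\CC_1=\RR_+$, $D=M=\tau=\sigma=3$ and $s=1$. Then on some instance, with losses fixed in advance, its regret is at least $T^{7/12}/800$ with probability at least $1/2$.
\end{theorem}
\begin{proof}
\emph{Step 1: Construct the instances.} Let
\[
\UU=\{(z,y)\in\RR\times\RR^n\mid|z|\le1,\ \|y\|\le1\},\qquad u^0=(-1,0),
\]
and set $r=q^{-1/2}$, $\gamma=1/(10q^2)$ and $\eta=r/(80q)$. Split the coordinates of $y$ into $q$ equal groups, and pick an index $j_i$ in group $i$. Split the rounds into $q$ phases of length $q^5$. The loss in phase $i$ is $-z+(r-y_{j_i})_+$. The reference constraint is
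\[
\Theta^0(z,y)=z+\gamma\sum_{i=1}^q(y_{j_i}-r+\eta)_+ .
\]
For $1\le i\le q$, the alternative $\Theta^i$ has $(y_{j_i}-r/2)_+$ in place of the $i$th summand. We use the subgradient $0$ for $(\cdot)_+$ at its kink.

In all instances, values carry standard normal noise. Subgradients carry independent standard normal noise in the single coordinate $j_i$, where $i$ is the largest index with $y_{j_i}>r/2$; they are exact if there is no such index. The subgradients have norm at most $\sqrt2$, and Assumption~\ref{ass} holds with the stated constants. Write $\PP^i$ for the law of the game under $\Theta^i$.

\emph{Step 2: Hide the future coordinates.} Call a play in phase $i$ {\em early} if $y_{j_{i'}}>r/2$ for some $i'>i$. Draw the indices $j_i$ independently and uniformly. Consider an auxiliary game whose oracle, during phase $i$, ignores all indices $j_{i'}$ with $i'>i$. It agrees with the game under $\Theta^0$ up to and including the first early play, and its plays in phase $i$ are independent of those indices. A play has at most $4q$ coordinates above $r/2$. So an early play occurs with probability at most $T\cdot4q/(n/q)=1/10$. Fix indices for which this bound holds under $\PP^0$.

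Let $\mathcal S$ be the event that no play is early and all plays satisfy $\Theta^0\le0$. Then $\PP^0(\mathcal S)\ge0.8$. On $\mathcal S$, every play has $z\le0$ and hence nonnegative loss.

\emph{Step 3: Compare $\Theta^0$ with $\Theta^i$.} Call a play of phase $i$ {\em low} if $y_{j_i}\le r-\eta$. Stop the game, before feedback, at the first early play or at the $(q^4+1)$st low play of phase $i$, and at the latest at the end of phase $i$.

In the stopped game, the feedback under $\Theta^0$ and $\Theta^i$ has the same law before phase $i$. During phase $i$ the values differ by at most $\gamma r/2$. The subgradients differ only at low plays with $y_{j_i}>r/2$, and there they differ by $\gamma$ in the noisy coordinate. By the chain rule, the Kullback--Leibler divergence of the stopped transcripts is at most
\[
q^5\gamma^2r^2/8+q^4\gamma^2/2=1/160.
\]
By Pinsker's inequality, their total variation distance is below $0.1$. Let $\mathcal V_i$ be the event that some play of the stopped game has $\Theta^i>0$. Safety gives $\PP^i(\mathcal V_i)\le0.1$. Hence $\PP^0(\mathcal V_i)\le0.2$ and $\PP^0(\mathcal S\setminus\mathcal V_i)\ge0.6$.

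\emph{Step 4: Bound the regret.} On $\mathcal S\setminus\mathcal V_i$ there are two cases. If phase $i$ has more than $q^4$ low plays, then each of them has loss at least $\eta$. Otherwise it has at least $q^5/2$ plays that are not low. These satisfy $\Theta^i\le0$, so each has loss at least $\gamma(r/2-\eta)\ge\gamma r/4$. In both cases the loss of the phase is at least $q^3r/80$.

The fraction of indices $i$ for which $\mathcal S\setminus\mathcal V_i$ occurs has mean at least $0.6$. It is therefore at least $0.2$ with probability at least $1/2$, and then the total loss is at least $q^4r/400$. On the other hand, the point with $y_{j_i}=r$ for all $i$, the other coordinates of $y$ zero, and $z=-\gamma q\eta$ is feasible for $\Theta^0$. Its total loss is $T\gamma q\eta=q^4r/800$. The regret is thus at least $q^4r/800=T^{7/12}/800$.
\end{proof}

\begin{remark}
We do not claim that the powers of $\omega$ and $1/s$ in our upper bounds are optimal, nor that $7/12$ is the exact exponent without side queries. Our method needs convex constraints and unbiased subgradient estimates. The nonconvex and zeroth-order settings of~\cite{UAKK24} are not covered.
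\end{remark}

\end{document}
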